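# A short entropy proof of the small-constant $A_\infty$ estimate for parabolic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortz, Egert and Saari proved that if the coefficients of $\partial_t-\operatorname{div}A\nabla+B\cdot\nabla$ satisfy a weak Dahlberg–Kenig–Pipher condition with small Carleson norm $\delta$, then the logarithm of the local $A_\infty$ constant of parabolic measure is $O(\sqrt\delta)$. We give a short proof in which this logarithm is bounded by the boundary term of one integration by parts. The proof gives the optimal bound $O(\delta)$.

## 1. Introduction

Let $n\ge2$ and $\Omega=\{(t,x,\lambda)\in\mathbb R\times\mathbb R^{n-1}\times(0,\infty)\}$. Write $z=(t,x)$ and $X=(x,\lambda)$. The operators $\nabla$ and $\operatorname{div}$ act in $X$, and $\langle f\rangle_S$ is the mean of $f$ over $S$. Put
$$Q(z,r)=\{(s,y):|s-t|<r^2,\ |y-x|_\infty<r\},$$
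$$R(z,r)=Q(z,r)\times(0,2r),\qquad W(z,r)=Q(z,r)\times(r,2r).$$
We consider
$$L=\partial_t-\operatorname{div}A\nabla+B\cdot\nabla,\qquad L^*u=-\partial_tu-\operatorname{div}(A^T\nabla u+Bu),$$
with real measurable coefficients satisfying
$$A\xi\cdot\xi\ge M_0^{-1}|\xi|^2,\qquad |A\xi|\le M_0|\xi|,\qquad \lambda|B|\le\varepsilon_0.\tag{1}$$
For $P=(z,\lambda)\in\Omega$ set
$$\alpha(P)=\big\langle|A-\langle A\rangle_{W(P)}|^2\big\rangle_{W(P)}^{1/2}+\big\langle|\lambda B|^2\big\rangle_{W(P)}^{1/2},$$
$$d\nu=\alpha^2\,\frac{dz\,d\lambda}\lambda,\qquad \|\nu\|_{\mathcal C}=\sup_{z,r}\frac{\nu(R(z,r))}{|Q(z,r)|}.$$
The weak Dahlberg–Kenig–Pipher (DKP) condition is $\|\nu\|_{\mathcal C}<\infty$. The variant of $\alpha$ with $R(P)$ in place of $W(P)$ dominates this one up to a constant, so it is also covered below.

The parabolic measure $\omega^p$ is defined by $U(p)=\int f\,d\omega^p$. Here $U$ is the bounded weak solution of $LU=0$ that is continuous on $\overline\Omega$ and has boundary values $f\in C_c(\mathbb R^n)$. Its existence and uniqueness are included in Lemma 9. For a weight $k$, let
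$$\mathcal D_Q(k)=\log\langle k\rangle_Q-\langle\log k\rangle_Q .$$

**Theorem 1.** *Let $M_0\ge1$ and $\varepsilon_0=1/(4M_0)$. There are $\delta_0\in(0,1)$, $\kappa_0\ge40$ and $C\geq 1$, depending only on $n$ and $M_0$, with the following property. Assume (1) and $\|\nu\|_{\mathcal C}\le\delta$, where $0<\delta\le\delta_0$. Let $(t_0,x_0,\lambda_0)\in\Omega$, $\kappa\ge\kappa_0$, and*
$$p=(t_0+2\kappa^2\lambda_0^2,\ x_0,\ 2\kappa\lambda_0).$$
*Then $\omega^p$ is absolutely continuous on $Q_0=Q((t_0,x_0),2\lambda_0)$. Its density $k$ is positive a.e. on $Q_0$, and*
$$\mathcal D_{Q}(k)\le C\Big(\delta+\frac r{\kappa\lambda_0}\Big)\qquad\text{for every }Q=Q(z,r)\subset Q_0.\tag{2}$$

Taking $\kappa=\max(\kappa_0,1/\delta)$ gives $\mathcal D_Q(k)\le 3C\delta\le 3C\sqrt\delta$. This contains the main theorem of Bortz, Egert and Saari [BES, Theorem 1.1].

### Previous results

Under the stronger, pointwise DKP condition, the $A_\infty$ property is due to Hofmann and Lewis [HL] for parabolic operators and to Kenig and Pipher [KP] for elliptic ones.

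For elliptic operators with small weak DKP norm, the bound $C\sqrt\delta$ follows from three papers. David, Li and Mayboroda [DLM] proved Carleson estimates for the Green function. Bortz, Toro and Zhao [BTZ] transferred them to elliptic measure. Bortz, Egert and Saari [BES2] quantified the weight criterion of Fefferman, Kenig and Pipher [FKP]. A version without a rate, valid also in rougher domains, is in [DLM2].

For the parabolic problem, the best result I know is the bound $C\sqrt\delta$ of [BES], and I know of no other proof. That proof develops parabolic versions of all three steps. It also uses:

- backward and boundary Harnack inequalities;
- doubling of parabolic measure and its comparison with the Green function;
- Calderón–Zygmund estimates;
- higher integrability of gradients, obtained by complex interpolation.

### What is new

The proof below uses none of the tools in this list and no theory of weights. Let $F(s)=s-1-\log s\ge0$. For every $c>0$,
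$$\langle F(k/c)\rangle_Q=\mathcal D_Q(k)+F(\langle k\rangle_Q/c).\tag{3}$$
We write down an explicit approximate adjoint solution $\rho\approx\lambda$ with boundary flux exactly $1$. If $u$ is the Green function, the equation for $F(u/(c\rho))$ has $F(k/c)$ as its boundary term, *with the same sign as the energy term*. Thus (3) is controlled by a Caccioppoli inequality (Section 3).

That inequality only requires $u$ to be close to $c\rho$ in $L^2$ at the scale of $Q$. No square-sum over scales is needed, and a short compactness argument gives the closeness (Section 4). Section 5 removes a qualitative smoothness assumption. The improvement from $\sqrt\delta$ to $\delta$ is also new, and Section 6 shows that it is optimal. Because we use compactness, the constants $C,\delta_0,\kappa_0$ are not explicit.

Several ideas are borrowed. Relative entropy is a standard way to compare solutions of Fokker–Planck equations; see [BRS]. Feneuil, Li and Mayboroda [FLM] estimate the gradient of the logarithm of a Green function divided by a distance function by integration by parts, using $A_\infty$ as an input. Iterated comparison with multiples of $\lambda$ is used in [DLM, BES]. The compactness form of this iteration follows Avellaneda and Lin [AL].

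## 2. Preliminaries

Constants depend only on $n$ and $M_0$, and $\delta$ is always small in terms of these. We write
$$\|h\|_{z,r}=\langle |h|^2\rangle_{R(z,r)}^{1/2},$$
and use $Q_r$, $R_r$, $\|h\|_r$ when $z=0$. We say that $h$ *vanishes on the bottom* of a box $R$ if $h,\nabla h\in L^2(R)$ and $h$ has zero trace on $\{\lambda=0\}$. All hypotheses are invariant under boundary translations and parabolic dilations.

### Classical facts

Besides the Aubin–Lions compactness lemma, we use the following.

**(T1) Hardy's inequality.** For $f\in H^1_0(\mathbb R^n_+)$ we have $\|f/\lambda\|_{L^2}\le2\|\nabla f\|_{L^2}$. Hence $\|Bf\|_{L^2}\le(2M_0)^{-1}\|\nabla f\|_{L^2}$.

**(T2) Interior estimates** [AS]. Away from $\partial\Omega$ the drift is bounded, so solutions satisfy the interior Caccioppoli, $L^2$–$L^\infty$, Hölder and Harnack estimates. Harnack's inequality says that $\sup_{\Sigma_1}U\le C(\Sigma_1,\Sigma_2)\inf_{\Sigma_2}U$ if $U\ge0$ solves $LU=0$ in a fixed connected cylinder and $\Sigma_1,\Sigma_2$ are compact subsets, with $\Sigma_1$ strictly earlier than $\Sigma_2$. For $L^*$ the time order is reversed.

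**(T3) Smooth coefficients** [LSU, Chapter IV; Fr, Chapters 2–3]. Suppose $A$, $B$ and all their derivatives are bounded on $\overline\Omega$. Then there is a Green function $G$ with these properties.

- For $g\in C_c^\infty(\mathbb R^n_+)$, the function $V(t,X)=\int G(t,X;s,X')g(X')\,dX'$ solves $LV=0$ for $t>s$, with initial value $g$ and zero boundary values. It is smooth and decays rapidly in $X$.
- At times before that of $p$, the function $u=G(p;\cdot)$ is a positive solution of $L^*u=0$, smooth up to $\partial\Omega$ and zero there.
- Let $k^p=A_{nn}\partial_\lambda u|_{\lambda=0}$. For $f\in C_c(\mathbb R^n)$, the function $U(p)=\int fk^p\,dz$ solves the continuous Dirichlet problem, and $|U|\le\sup|f|$.

Hopf's lemma also holds: a positive solution of $L^*u=0$ that is smooth up to the bottom of a box and vanishes there has $\partial_\lambda u>0$ there.

### The comparison function

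Call $(A,B,\bar A)$ a *$\delta$-triple* if (1) holds, $\bar A$ is smooth in $\Omega$ with the same ellipticity bounds as $A$, and the functions
$$\gamma_0=\lambda|\nabla\bar A|+\lambda^2|\nabla^2\bar A|+\lambda^2|\partial_t\bar A|,\qquad \gamma=\gamma_0+|A-\bar A|+\lambda|B|$$
satisfy
$$\gamma_0^2\le\delta,\qquad \int_{R(z,r)}\frac{\gamma^2}\lambda\le\delta\,|Q(z,r)|\quad\text{for all }z,r.\tag{4}$$
In particular $\|\gamma\|_{z,r}\le\sqrt\delta$.

Call the triple *smooth* if $A,B,\bar A$ and all their derivatives are bounded on $\overline\Omega$, and $A=\bar A$ on $\partial\Omega$. No estimate will depend on these derivative bounds. Section 5 reduces Theorem 1 to smooth triples by mollification.

**Lemma 2.** *For a smooth $\delta$-triple, put $a=\bar A_{nn}$. There are a function $\rho$ and vector fields $b,E$, all smooth on $\overline\Omega$, such that*
$$\partial_t\rho+\operatorname{div}b=0,\qquad A^T\nabla\rho+B\rho=b+E,\tag{5}$$
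$$|\rho-\lambda/a|\le C\sqrt\delta\,\lambda,\qquad |b|\le C,\qquad |E|\le C\gamma .$$
*On $\partial\Omega$ we have $\partial_\lambda\rho=1/a$, $b_n=1$ and $E=0$. In particular, $\rho\approx\lambda$ and $L^*\rho=-\operatorname{div}E$.*

*Proof.* Let $\psi_0=\lambda^2/(2a)$ and $\psi_i=\lambda\bar A_{ni}/a$ for $1\le i<n$. Define
$$\rho=\partial_\lambda\psi_0,\qquad b_i=\partial_\lambda\psi_i\quad(i<n),\qquad b_n=1-\partial_t\psi_0-\sum_{i<n}\partial_{x_i}\psi_i .$$
The first identity in (5) holds because mixed derivatives commute. The second defines $E$. The product rule and $\gamma_0\le1$ give
$$\rho=\lambda/a+O(\lambda\gamma_0),\qquad\nabla\rho=e_n/a+O(\gamma_0),\qquad b=\bar A^Te_n/a+O(\gamma_0).$$
All the claims follow, since $\gamma=0$ on $\partial\Omega$. ∎

### Energy and compactness

**Lemma 3.** *(a) For a $\delta$-triple, suppose $h$ vanishes on the bottom of $R_{2r}$ and solves $Lh=\operatorname{div}H$ or $L^*h=\operatorname{div}H$ there. Then*
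$$\|\nabla h\|_r+\|h/\lambda\|_r\le C\big(r^{-1}\|h\|_{2r}+\|H\|_{2r}\big).$$

*(b) Let $h_j$ be such solutions in $R_1$ for $\delta_j$-triples, with $\delta_j\to0$, $\|h_j\|_1\le1$ and $\|H_j\|_1\to0$. Along a subsequence, $h_j\to h$ in $L^2(R_{1/2})$, where $h$ solves a drift-free equation with constant coefficients. The limit is smooth up to the bottom and vanishes there. With $m=\partial_\lambda h(0)$,*
$$|m|\le C_1,\qquad\|h-m\lambda\|_r\le C_1r^2\quad(0<r\le1/4).\tag{6}$$
*If the triples are smooth, then also $a_\infty\rho_j\to\lambda$ uniformly on $R_1$, for some constant $a_\infty>0$.*

*Proof.* (a) Test the equation with $\eta^2h$, using Steklov averages in time. Here $\eta$ is a standard cutoff that equals $1$ on $R_r$ and vanishes near all faces of $R_{2r}$ except the bottom. By (T1),
$$\|B\eta h\|_{L^2}\le(2M_0)^{-1}\big(\|\eta\nabla h\|_{L^2}+\|h\nabla\eta\|_{L^2}\big).$$
So the drift terms can be absorbed, and the usual Caccioppoli estimate follows. Hardy's inequality then bounds $h/\lambda$.

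(b) By (4), along a subsequence $\bar A_j$ converges locally uniformly in $R_1$ to a constant matrix $A_\infty$. Also $A_j\to A_\infty$ and $\lambda B_j\to0$ in $L^2(R_1)$. Lemma 2 gives the last claim, with $a_\infty=(A_\infty)_{nn}$.

By (a), the equation and (T1), on $R_{1/2}$ the functions $h_j$ are bounded in $L^2_tH^1_X$ and $\partial_th_j$ is bounded in $L^2_tH^{-1}_X$. By Aubin–Lions, a subsequence converges in $L^2$, with weakly convergent gradients. The limit vanishes on the bottom and solves $\pm\partial_th=\operatorname{div}A_\infty\nabla h$.

A linear change of variables and odd reflection reduce this to the heat equation in the interior. Hence $h$ is smooth up to the bottom, and its derivatives of order at most two are bounded by $C$ on $R_{1/4}$. Thus $|\partial_\lambda h-m|\le Cr$ on $R_r$. Integrating in $\lambda$ gives (6). ∎

## 3. The entropy inequality

In Sections 3 and 4 all triples are smooth. We say that $u$ is *$\beta$-flat on $R(z,r)$ with slope $c>0$* if
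$$\|u-c\rho\|_{z,r}\le\beta\,c\,r .$$

**Proposition 4.** *There is $\beta_*>0$ with the following property. Let $u$ be a positive solution of $L^*u=0$ in $R(z,4r)$, smooth up to the bottom and vanishing there. Let $k=A_{nn}\partial_\lambda u|_{\lambda=0}$. If $u$ is $\beta$-flat on $R(z,4r)$ with slope $c$, and $\beta\le\beta_*$, then*
$$\langle F(k/c)\rangle_{Q(z,r)}\le C(\beta^2+\delta).$$

*Proof.* Normalize $z=0$ and $r=c=1$. Put
$$w=u/\rho,\qquad v=\log w,\qquad Y=\rho A^T\nabla v+E .$$
By Hopf's lemma and Lemma 2, $w$ is smooth and positive up to the bottom. On the bottom, $w=k$ and $Y=0$.

By (5), $A^T\nabla u+Bu=wb+wY$, and the equation $L^*u=0$ becomes
$$\rho\,\partial_tw+b\cdot\nabla w+\operatorname{div}(wY)=0 .$$
Multiply by $F'(w)=1-1/w$ and use $\partial_t\rho+\operatorname{div}b=0$ again. This gives
$$\partial_t\big(\rho F(w)\big)+\operatorname{div}\big(F(w)\,b+(w-1)Y\big)=Y\cdot\nabla v.\tag{7}$$

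Let $\eta=\eta_1(z)\eta_2(\lambda)$ be a smooth cutoff with $0\le\eta\le1$, equal to $1$ on $Q_1\times[0,1]$ and supported in $Q_2\times[0,2)$. Integrate (7) against $\eta^2$. Since $b_n=1$ and $Y=0$ on the bottom,
$$\int_{\partial\Omega}\eta^2F(k)+\int_\Omega\eta^2\,Y\cdot\nabla v=-2\int_\Omega\eta\Big[F(w)(\rho\,\partial_t\eta+b\cdot\nabla\eta)+(w-1)Y\cdot\nabla\eta\Big].\tag{8}$$

Set
$$I=\int_\Omega\eta^2\rho|\nabla v|^2<\infty,\qquad N=\int_{R_2}(w-1)^2 .$$
Since $L^*(u-\rho)=\operatorname{div}E$ and $\rho\approx\lambda$, Lemma 3(a) gives
$$N\le C(\beta^2+\delta).\tag{9}$$
By (4), $\int_{R_2}|E|^2/\rho\le C\delta$. Ellipticity and Cauchy–Schwarz therefore give
$$\int\eta^2\,Y\cdot\nabla v\ge M_0^{-1}I-C\sqrt{\delta I},\qquad \int\eta|w-1||Y|\le C\sqrt{N(I+\delta)}.\tag{10}$$

It remains to bound $\int\eta F(w)$. If $\beta_*$ is small, flatness forces $u\ge\rho/2$ at some point of $[5,6]\times[-1,1]^{n-1}\times[1,2]$. Harnack's inequality for $L^*$ then gives $w\ge1/C$ on the earlier set $\overline{Q_2}\times[1,2]$. As $F''(s)=s^{-2}$, it follows that $F(w)\le C(w-1)^2$ on the support of $\partial_\lambda\eta$. Integrating by parts in $\lambda$,
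$$\int\eta F(w)=-\int\lambda\eta\,(w-1)\,\partial_\lambda v-\int\lambda F(w)\,\partial_\lambda\eta\le C\sqrt{NI}+CN.\tag{11}$$

Insert (10) and (11) into (8), and absorb $I$ by Young's inequality. We obtain $\int_{Q_1}F(k)\le C(N+\delta)$. Now apply (9). ∎

## 4. Flatness of the Green function

**Lemma 5 (flatness improves).** *There are $\theta\in(0,1/4]$ and $K\ge1$ with the following property. Let $u$ solve $L^*u=0$ in $R(z,r)$ and vanish on the bottom. Suppose $u$ is $\beta$-flat on $R(z,r)$ with slope $c$, where $K\sqrt\delta\le\beta\le1/K$. Then $u$ is $\sqrt\theta\,\beta$-flat on $R(z,\theta r)$ with a slope $c'\ge c/2$.*

*Proof.* Fix $\theta\le1/4$ with $C_1\sqrt\theta<1$. Suppose the statement fails for each $K=j\in\mathbb N$, and normalize the counterexamples so that $z=0$ and $r=c=1$. Then $\beta_j\to0$ and $\delta_j\to0$. The functions $h_j=(u_j-\rho_j)/\beta_j$ satisfy
$$\|h_j\|_1\le1,\qquad L_j^*h_j=\operatorname{div}(E_j/\beta_j),\qquad\|E_j/\beta_j\|_1\le C/j .$$
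Apply Lemma 3(b) and put $c_j=1+\beta_jma_\infty$. Along the subsequence, $c_j\to1$ and
$$\frac{\|u_j-c_j\rho_j\|_\theta}{\beta_jc_j}\longrightarrow\|h-m\lambda\|_\theta\le C_1\theta^2<\theta^{3/2}.$$
So the conclusion holds for large $j$ with $c'=c_j$, a contradiction. ∎

For the rest of this section, $p=(2,0,2)$, $u=G(p;\cdot)$ and $k=k^p$.

**Lemma 6 (flatness at one scale).** *There is $r_0\in(0,1/4)$ with the following property. If $\delta\le r_0$ and $z\in Q_{r_0}$, then $u$ is $1/K$-flat on $R(z,r_*)$, with slope at least $r_0$, for some $r_*\in[r_0,1/4]$.*

*Proof.* We first bound $u$ from above and below. Let $\Delta$ be the spatial unit ball centered at $X_p=(0,2)$. For $s\le1$ and $0\le g\in C_c^\infty(\mathbb R^n_+)$, let $V$ be the solution in (T3). By (T1), $\|V(t)\|_{L^2}$ is nonincreasing. Harnack's inequality gives
$$\int u(s,X)g(X)\,dX=V(p)\le C\inf_\Delta V(3,\cdot)\le C\|g\|_{L^2}.$$
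Thus $\|u(s,\cdot)\|_{L^2}\le C$ for all $s\le1$, and so $\|u\|_1\le C$.

Next take $s=1$ and $\mathbf 1_{\frac12\Delta}\le g\le\mathbf 1_\Delta$. Since $L1=0$, extending $V$ by $1$ for $t\le1$ gives a weak solution in $\mathbb R\times\frac12\Delta$. Hence
$$1=V(0,X_p)\le CV(p)\le C\int_\Delta u(1,X)\,dX .$$
By Harnack's inequality for $L^*$, $u$ has a positive lower bound on each compact subset of $R_1$, independent of the triple.

Suppose now that the lemma fails for every $r_0=1/j$, with Green functions $u_j$ and points $z_j\to0$. Apply Lemma 3(b) to $u_j/C$. Along a subsequence, $u_j\to h$ in $L^2(R_{1/2})$. The lower bound shows that $h>0$, so $m=\partial_\lambda h(0)>0$ by Hopf's lemma.

Put $c=ma_\infty$. By (6) there is $r_*\le1/4$ with $\|h-m\lambda\|_{r_*}<cr_*/K$. For large $j$ we then have $\|u_j-c\rho_j\|_{z_j,r_*}<cr_*/K$ and $c,r_*\ge1/j$. This is a contradiction. ∎

**Proposition 7.** *There is $r_1>0$ such that, for small $\delta$, every cube $Q=Q(z,r)\subset Q_{r_1}$ satisfies*
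$$\mathcal D_Q(k)\le C(\delta+r),\qquad\langle k\rangle_Q\ge r/C .$$

*Proof.* Assume $\delta\le\min(r_0,K^{-4})$ and $r_1\le r_0/4$. Set
$$\beta_j=\max\big(\theta^{j/2}/K,\ K\sqrt\delta\big).$$
By Lemmas 6 and 5 and induction, $u$ is $\beta_j$-flat on $R(z,\theta^jr_*)$, with slope at least $2^{-j}r_0$, for every $j\ge0$.

Choose $j$ with $\theta^{j+1}r_*<4r\le\theta^jr_*$. Restricting to the smaller box, $u$ is $C\sqrt{\delta+r}$-flat on $R(z,4r)$ with a slope $c\ge\theta^jr_0\ge rr_0$. If $\delta$ and $r_1$ are small enough, Proposition 4 applies. Together with (3), it gives
$$\mathcal D_Q(k)+F(\langle k\rangle_Q/c)\le C(\delta+r).$$
Both terms are nonnegative, and $F(s)\to\infty$ as $s\to0$. Both claims follow. ∎

After rescaling, this is Theorem 1 for smooth triples.

## 5. Measurable coefficients

Assume now only (1) and $\|\nu\|_{\mathcal C}\le\delta$.

**Lemma 8.** *There is $\bar A$ such that $(A,B,\bar A)$ is a $C\delta$-triple. There are also smooth $C\delta$-triples $(A_\epsilon,B_\epsilon,\bar A_\epsilon)$ with $A_\epsilon\to A$ and $B_\epsilon\to B$ in $L^2_{\rm loc}(\Omega)$ as $\epsilon\to0$.*

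*Proof.* For $P=(z,\lambda)$, let $\varphi_P$ be a smooth probability density supported in $Q(z,\lambda/8)\times(\frac78\lambda,\frac98\lambda)$, obtained from a fixed one by translation and parabolic dilation. Set $\bar A(P)=\int A\varphi_P$.

If $P'$ lies in $S(P)=Q(z,\lambda/4)\times(0.6\lambda,0.7\lambda)$, then $W(P')$ contains $P$ and the support of $\varphi_P$. The derivatives of $\varphi_P$ with respect to $P$ have integral zero, so
$$\gamma_0(P)+|\bar A(P)-\langle A\rangle_{W(P')}|\le C\alpha(P').$$
Averaging the square over $S(P)\subset R(P)$ gives $\gamma_0^2\le C\delta$. It also gives
$$\gamma(P)^2\le\frac C{\lambda^{n+2}}\int_{S(P)}\Big(\alpha(P')^2+|A(P)-\langle A\rangle_{W(P')}|^2+|\lambda B(P)|^2\Big)\,dP'.$$
Integrate over $R(z_0,r)$ against $dP/\lambda$ and interchange the integrals. Since $P\in W(P')$ and $P'\in R(z_0,2r)$, the result is at most $C\nu(R(z_0,2r))$. This proves the first claim.

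Next let $\phi_\epsilon$ be the parabolic dilate by $\epsilon$ of a fixed smooth probability density supported in $W(0,1)$. Put $\mathcal Mf(P)=\int f(P+P')\phi_\epsilon(P')\,dP'$, and define
$$\bar A_\epsilon=\mathcal M\bar A,\qquad A_\epsilon=\frac{\epsilon\,\mathcal M\bar A+\lambda\,\mathcal MA}{\epsilon+\lambda},\qquad B_\epsilon=\mathcal MB .$$
These coefficients have the required smoothness, bounds and convergence, and $A_\epsilon=\bar A_\epsilon$ on $\partial\Omega$. Moreover $\gamma_{0,\epsilon}\le\sup\gamma_0$ and $\gamma_\epsilon\le\frac\lambda{\lambda+\epsilon}\mathcal M\gamma$. By Jensen's inequality,
$$\gamma_\epsilon^2/\lambda\le2\,\mathcal M(\gamma^2/\lambda).$$
If $r\ge\epsilon$, the integral of the right side over $R(z,r)$ is at most $2\int_{R(z,2r)}\gamma^2/\lambda$. If $r<\epsilon$, the right side is at most $C\delta/\epsilon$ on $R(z,r)$. In both cases (4) holds with $C\delta$. ∎

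Let $L_\epsilon$ be the corresponding operators, and let $d\omega_\epsilon^p=k_\epsilon^p\,dz$ be as in (T3).

**Lemma 9.** *For small $\delta$, the continuous Dirichlet problem for $L$ has a unique bounded solution for each $f\in C_c(\mathbb R^n)$. Moreover, $\int f\,d\omega_\epsilon^p\to\int f\,d\omega^p$ for all $p\in\Omega$.*

*Proof.* We first derive the usual boundary decay estimate (compare [HL]). For any triple with small constant, let $U$ be a bounded solution of $LU=0$ that is continuous on $\overline\Omega$ and zero on $Q(z,r)$. We claim that
$$|U(z,\lambda)|\le C(\lambda/r)^\tau\sup|U|\tag{12}$$
for some $\tau=\tau(n,M_0)>0$.

Test with $\eta^2(\pm U-\sigma)_+$ as in Lemma 3(a), and let $\sigma\downarrow0$. This shows that $U$ vanishes on the bottom of $R(z,r/2)$ in the sense of Section 2.

Fix $s\le1/4$ with $3C_1s<1/2$. By (6), every limit in Lemma 3(b) satisfies $\|h\|_s<1/2$. Hence, for small $\delta$,
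$$\|U\|_{z,sr'}\le\tfrac12\|U\|_{z,r'}\qquad(r'\le r/2),$$
since normalized counterexamples with $\delta_j\to0$ would have a limit with $\|h\|_s\ge1/2$. Iterate, and use the interior bound $|U(z,\lambda)|\le C\|U\|_{z,\lambda}$. This gives (12).

Letting $r\to\infty$ in (12) proves uniqueness.

Now let $U_\epsilon$ be the solution in (T3) for $L_\epsilon$ with data $f$. Choose a continuous $\zeta$ with $\mathbf 1_{Q(z,r)}\le\zeta\le\mathbf 1_{Q(z,2r)}$, and let $U'_\epsilon$ be the solution with data $\zeta\,(f-f(z))$. Applying (12) to $U_\epsilon-f(z)-U'_\epsilon$ gives
$$|U_\epsilon(z,\lambda)-f(z)|\le\operatorname*{osc}_{Q(z,2r)}f+C(\lambda/r)^\tau\sup|f|.\tag{13}$$

By (T2), every sequence $\epsilon\to0$ has a subsequence along which $U_\epsilon$ converges locally uniformly, with gradients converging weakly in $L^2_{\rm loc}$. The limit $U$ is a bounded solution of $LU=0$. By (13) it attains $f$ continuously. By uniqueness the whole family converges. The positive functional $f\mapsto U(p)$ defines $\omega^p$. ∎

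**Proof of Theorem 1.** Translate and dilate so that $(t_0,x_0)=0$ and $\kappa\lambda_0=1$. Then $p=(2,0,2)$. With $\kappa_0=\max(40,2/r_1)$ we have $Q_0\subset Q_{r_1}$. Drop the superscript $p$, and write $d\omega=k\,dz+d\omega_s$, where $\omega_s$ is carried by a Lebesgue null set $Z$.

Fix $Q=Q(z,r)\subset Q_0$. By Proposition 7, $\mathcal D_Q(k_\epsilon)\le\mu:=C(\delta+r)$ for all $\epsilon$. For a positive continuous function $\phi$ on $\overline Q$, Jensen's inequality applied to $\phi k_\epsilon$ gives
$$\omega_\epsilon(Q)\exp\langle\log\phi\rangle_Q\le e^\mu\int_{\overline Q}\phi\,d\omega_\epsilon .$$
Since $Q$ is open and $\overline Q$ is compact, Lemma 9 gives the same inequality for $\omega$. By a.e. approximation with respect to $\omega+dz$, it extends to Borel $\phi$ bounded above and below by positive constants. Applying it to $\phi+1/j$ extends it to all bounded Borel $\phi\ge0$.

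Take $\phi=\mathbf 1_{Z^c}/(k+\sigma)$ and let $\sigma\downarrow0$. Since $\int_{\overline Q}\phi\,d\omega\le|Q|$, we obtain
$$\frac{\omega(Q)}{|Q|}\le e^\mu\exp\langle\log k\rangle_Q.\tag{14}$$

The lower bound in Proposition 7, applied to $Q(z,r/2)$, shows that $\omega(Q)>0$. So (14) gives $k>0$ a.e. on $Q$. Since $\langle k\rangle_Q\le\omega(Q)/|Q|$, it also gives (2).

Finally, (14) and Jensen's inequality give $\omega(Q)\le C\int_Qk$ for all cubes $Q\subset Q_0$. By a Whitney covering with bounded overlap, the same holds for all open subsets of $Q_0$. Hence $\omega$ is absolutely continuous on $Q_0$. ∎

## 6. The linear rate is optimal

Let $M_0>1$, and choose $g\in C_c^\infty(\mathbb R^n)$ with $g(X)=x_1^2/2$ on $[-2,2]^n$. The vector field
$$\partial_\lambda(\lambda g)\,e_1-\partial_{x_1}(\lambda g)\,e_n$$
is divergence free and tangent to $\{\lambda=0\}$. Its flow $\Psi_s$ therefore preserves volume and the half-space. It pulls the heat operator back to an operator $L$ with $A=(D\Psi_s^TD\Psi_s)^{-1}$ and $B=0$.

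The matrix $A-\mathrm{Id}$ is $O(s)$ in $C^1$ and has fixed compact spatial support. So for small $s$, (1) holds and $\|\nu\|_{\mathcal C}\le Cs^2$.

Take $(t_0,x_0,\lambda_0)=(0,0,1)$. For large $\kappa$ the flow fixes the pole. If $k_{\rm heat}$ is the Poisson kernel of the heat equation with that pole, a change of variables gives
$$k(t,x)=k_{\rm heat}\big(t,\Psi_s(x,0)\big)\,(1-sx_1/2)^{-2}\quad\text{on }Q_1 .$$
By the explicit formula for $k_{\rm heat}$, the ratio $k_{\rm heat}/k_{\rm heat}(0)$ tends to $1$ locally uniformly as $\kappa\to\infty$. Hence
$$\lim_{\kappa\to\infty}\mathcal D_{Q_1}(k)=\mathcal D_{Q_1}\big((1-sx_1/2)^{-2}\big)=\frac{s^2}6+O(s^3).$$
Thus the term $\delta$ in (2) cannot be replaced by any function that is $o(\delta)$.
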